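\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\KL}{D_{\mathrm{KL}}}

\title[Large independent sets via two sweeps]{Large independent sets via Glauber dynamics and two neighborhood sweeps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davies and Tan proved that Glauber dynamics for the hard-core model finds independent sets of size \((1-o(1))n(\log\Delta)/\Delta\) in polynomial time when neighborhoods have hereditarily few copies of \(K_{t,t}\), and they established matching local occupancy parameters.

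We give a simpler, self-contained proof of both results for their full range of parameters.
It rests on one estimate for the outcome of two heat-bath sweeps, obtained by looking at the vertices updated last.
The estimate requires only that small vertex sets be sparse, and it treats small and large neighborhoods alike, both in and out of equilibrium.
It removes the need for a weighted K\H{o}v\'ari--S\'os--Tur\'an theorem, a third sweep, an average over sweeps, and a separate equilibrium argument.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The local occupancy method shows that a random independent set from the hard-core model is large by proving, for each vertex, that either the vertex is likely to be occupied or many of its neighbors are~\cite{DJPR18,DdKP21,DKPS20}.
Liu, Mohanty, Raghavendra, Rajaraman and Wu~\cite{LMR+24} discovered that in triangle-free graphs such reasoning also applies to Glauber dynamics long before it mixes.
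Davies and Tan~\cite{DT26} extended this to graphs whose neighborhoods have a hereditary bound on the density of \(K_{t,t}\).
They reduce the problem to an inequality about a few sweeps of updates through a single neighborhood, and most of the work lies in proving that inequality.

The difficulty is that a large neighborhood can have very high average degree.
In~\cite{DT26} the argument therefore splits according to the number of neighbors that are not blocked from outside.
Small cases follow from an average degree bound.
Large cases are treated twice: at equilibrium by lowering the fugacity, and for the dynamics by a weighted K\H{o}v\'ari--S\'os--Tur\'an theorem together with an average over the ends of a second and a third sweep.

We replace all of these cases with one lemma.
Make two sweeps, and consider the set \(B\) of the last \(m\) vertices updated.
If sets of at most \(2m\) vertices are sparse, then few vertices have many neighbors in \(B\), and together they block little of \(B\).
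Every other vertex outside \(B\) is already in its final state when the sweep reaches \(B\).
If it is occupied it may block part of \(B\), but it contributes more to the independent set than it costs.
So the expected size of the final set is nearly what \(m\) isolated vertices would give, however large the neighborhood is.
Sweeps preserve the hard-core measure, so the equilibrium statement is a special case.

\subsection{Notation and main results}

Let \(G=(V,E)\) be a graph with \(n\) vertices and maximum degree \(\Delta\).
Logarithms are natural.
The hard-core measure on a graph \(F\) at fugacity \(\lambda>0\) gives an independent set \(I\) probability \(\lambda^{|I|}/Z_F(\lambda)\), where \(Z_F(\lambda)\) is the normalizing constant, and \(E_F(\lambda)\) denotes the mean of \(|I|\).
We write \(\pi\) for this measure on \(G\), and \(p=\lambda/(1+\lambda)\).
The graph \(G\) has \emph{local occupancy} with parameters \((\lambda,\beta,\gamma)\) if
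\begin{equation}\label{eq:occupancy}
  \frac{\beta p}{Z_F(\lambda)}+\gamma E_F(\lambda)\ge1
\end{equation}
for every induced subgraph \(F\) of every neighborhood \(G[N(u)]\), including the one with no vertices.
Put \(\Gamma=\beta+\gamma\Delta\).

The heat-bath update \(P_v\) first removes \(v\) from the current independent set and then, if no neighbor of \(v\) is occupied, adds \(v\) with probability \(p\).
Equivalently, it resamples the state of \(v\) from \(\pi\) conditioned on \(I\setminus\{v\}\).
A \emph{sweep} of a vertex set updates each of its vertices once, in a fixed order.
Glauber dynamics is the chain \(I_0,I_1,\dots\) with kernel \(K=\frac1n\sum_vP_v\).
Given an integer \(T\ge1\), let \(J\) be uniform on \(\{0,\dots,T-1\}\) and independent of the chain.
If \(\nu_0\) is the law of \(I_0\), then
\[
  H_0:=\KL(\nu_0\Vert\pi)\le H_\lambda:=n\log\frac{1+\lambda}{\min\{1,\lambda\}},
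\]
because \(\pi(I)\ge e^{-H_\lambda}\) for every independent set \(I\).

Define the \emph{score} at \(u\) by \(f_u(I)=\beta p\,\mathbf 1_{I\cap N(u)=\emptyset}+\gamma|I\cap N(u)|\), so that for any distribution \(\mu\) on independent sets,
\begin{equation}\label{eq:score}
  \E_\mu f_u=\beta\Pr_{\mu P_u}(u\in I)+\gamma\E_\mu|I\cap N(u)|.
\end{equation}
For each \(u\) fix a word \(v_{u,1},\dots,v_{u,\ell_u}\) in the vertices of \(N(u)\).
Let \(S_u\) be the kernel \(P_{v_{u,1}}\cdots P_{v_{u,\ell_u}}\), or more generally an average of the kernels of some prefixes of the word.
Let \(\kappa\) be the largest number of times that one vertex appears in all the words together.
The first result is the transfer theorem~\cite[Thm.~2]{DT26}.

\begin{theorem}[Glauber dynamics]\label{thm:transfer}
Let \(\lambda,\beta,\gamma>0\) and \(0\le\eta<1\), and suppose that
\begin{equation}\label{eq:certificate}
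  \E_{\mu S_u}f_u\ge1-\eta\qquad\text{for every vertex \(u\) and every distribution \(\mu\)}.
\end{equation}
Then, with \(C=\beta+\kappa\max\{\beta p,\gamma\Delta\}\), for all \(\nu_0\) and \(T\) we have
\[
  \E|I_J|\ge\frac n\Gamma\left(1-\eta-C\sqrt{\frac{H_0}{2T}}\right).
\]
\end{theorem}

Fix an integer \(t\ge1\) and a real \(b\ge0\).
Let \(N_t(F)\) be the number of unordered pairs of disjoint \(t\)-sets that are completely joined in \(F\).
The graph \(F\) has \emph{\(K_{t,t}\)-density at most \(b\)} if \(2tN_t(F)\le b|V(F)|\), and \emph{hereditary} \(K_{t,t}\)-density at most \(b\) if the same is true of all its induced subgraphs.
Throughout,
\[
  s=(b+1)^{1/(2t-1)}.
\]
The main theorem and its corollary are explicit forms of~\cite[Thm.~3, Cor.~4 and Rem.~1]{DT26}, with two sweeps in place of three.

\begin{theorem}\label{thm:main}
Suppose that every neighborhood in \(G\) has hereditary \(K_{t,t}\)-density at most \(b\).
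Let \(D=\log(\Delta/s)\), assume \(D>1\) and \(D\ge2t\log D+15\), and set \(\lambda=1/(sD^{2t-1})\).
There are \(\beta,\gamma>0\) with
\begin{equation}\label{eq:Gamma}
  D-2t\log D-14\le\frac\Delta\Gamma\le D
\end{equation}
for which the following hold.
\begin{enumerate}[label=\upshape(\alph*)]
\item \(G\) has local occupancy with parameters \((\lambda,\beta,\gamma)\).
\item If each \(S_u\) consists of two or more sweeps of \(N(u)\), then \eqref{eq:certificate} holds with \(\eta=0\).
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
In the setting of Theorem~\ref{thm:main}, let \(0<\epsilon<1\) and
\[
  T\ge\frac{(\beta+2\Delta\max\{\beta p,\gamma\Delta\})^2H_\lambda}{2\epsilon^2}.
\]
Then Glauber dynamics from any initial state has \(\E|I_J|\ge(1-\epsilon)n/\Gamma\).
For \(0<\delta<1\), the largest set visited in repeated independent runs has size at least
\[
  (D-2t\log D-15)\frac n\Delta
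\]
with probability at least \(1-\delta\), after time bounded by a polynomial in \(n\) and \(\log(1/\delta)\) that does not depend on \(t\) or \(b\).
\end{corollary}

\begin{remark}
For fixed \(t\), the assumptions on \(D\) hold once \(\Delta/s\) exceeds a threshold depending only on \(t\).
They also hold eventually whenever \(D\to\infty\) and \(t\log D=o(D)\), with both \(t\) and \(b\) allowed to grow.
In this regime \eqref{eq:Gamma} gives \(\Gamma=(1+O(t\log D/D))\Delta/D\) with an absolute implied constant.
For example, if \(b+1=\Delta^{o(1)}\) and \(t=o(\log\Delta/\log\log\Delta)\), then the set found has size at least \((1-o(1))n(\log\Delta)/\Delta\).
\end{remark}

\subsection{Prior work and attribution}

The benchmark \((1-o(1))n(\log\Delta)/\Delta\) is Shearer's bound~\cite{She83} for triangle-free graphs, which sharpened a theorem of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS80}.
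Davies, Jenssen, Perkins and Roberts~\cite{DJPR18} recovered it from the hard-core model, and their method was extended to sparse neighborhoods in~\cite{DdKP21,DKPS20}.
For fixed \(t\), Dhawan, Janzer and Methuku~\cite{DJM25} reached the same benchmark in \(K_{t,t,t}\)-free graphs by a nibble argument; see also~\cite{Col26} on coloring such graphs.

The closest work is~\cite{DT26}, to which the results above and the idea of a sweep certificate are due.
Our proof of Theorem~\ref{thm:transfer} condenses the one given there, whose entropy argument goes back to~\cite{LMR+24}.
From~\cite{DT26} we also take the fugacity, the bound on the probability that a sweep ends empty, and the use of a union bound over blocking neighbors.
The form of \(\beta\) and \(\gamma\) follows~\cite{DdKP21,DKPS20,DT26}.
Lemma~\ref{lem:kst} is the classical count of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST54}, and the amplification in Corollary~\ref{cor:main} is standard.

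What is new is Lemma~\ref{lem:sweeps} and its use for both parts of Theorem~\ref{thm:main}.
Together with the unweighted count, it does the work of Lemmas~5, 9 and~11 of~\cite{DT26} and of the case analyses in the proofs of Proposition~6 and Corollary~4 there.
We do not revisit that paper's block dynamics, slow-mixing example or coloring appendix.
The only outside facts we use are Pinsker's inequality \(\KL\ge2\tv^2\), the convexity of \(\KL\) and \(\tv\), and the contraction of \(\tv\) under Markov kernels.

\subsection{Organization}

Section~\ref{sec:density} bounds the average degree of small vertex sets, and Section~\ref{sec:transfer} proves Theorem~\ref{thm:transfer}.
Section~\ref{sec:sweeps} contains the key lemma.
In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Average degree and \texorpdfstring{\(K_{t,t}\)}{Ktt} density}\label{sec:density}

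The density hypothesis is used only through the following bound.

\begin{lemma}\label{lem:kst}
A graph \(H\) with \(h\ge1\) vertices and \(K_{t,t}\)-density at most \(b\) has average degree
\[
  d<t-1+(ts)^{1/t}h^{1-1/t}.
\]
\end{lemma}

\begin{proof}
For real \(x\ge0\) put \(\binom xt=\frac1{t!}\prod_{i=0}^{t-1}\max\{x-i,0\}\).
This function is convex and nondecreasing, and is at least \((x/t)^t\) when \(x\ge t\).
Suppose the bound fails.
Then \(d>t-1\), so \(h>t\).
Let \(q(S)\) be the number of common neighbors of a \(t\)-set \(S\), and let \(\bar q\) be its mean over all \(t\)-sets.
By double counting and convexity,
\[
  h\ge\bar q=\frac{\sum_v\binom{d_H(v)}t}{\binom ht}\ge h\left(\frac{d-t+1}h\right)^t\ge ts.
\]
Using convexity again,
\[
  2N_t(H)=\sum_S\binom{q(S)}t\ge\binom ht\binom{ts}t\ge(h/t)^ts^t.
\]
Hence \(2tN_t(H)/h\ge(h/t)^{t-1}s^t\ge s^{2t-1}>b\), a contradiction.
\end{proof}

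\section{From update words to Glauber dynamics}\label{sec:transfer}

A typical update barely changes the law of \(I_J\), so a typical short word barely changes its score.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
For any distribution \(\mu\), the density of \(\mu P_v\) with respect to \(\pi\) depends only on \(I\setminus\{v\}\), which has the same law under \(\mu\) and \(\mu P_v\).
The logarithm of this density therefore has the same mean under both, that is,
\[
  \KL(\mu\Vert\pi)-\KL(\mu\Vert\mu P_v)=\KL(\mu P_v\Vert\pi).
\]
Averaging over \(v\), and using Pinsker's inequality and the convexity of \(\KL\), gives
\[
  \frac2n\sum_v\tv(\mu,\mu P_v)^2\le\KL(\mu\Vert\pi)-\KL(\mu K\Vert\pi).
\]
Over \(\mu=\nu_0K^j\) with \(0\le j<T\), the right-hand sides sum to at most \(H_0\).
The mean of these distributions is the law \(\nu\) of \(I_J\).
Writing \(\delta_v=\tv(\nu,\nu P_v)\), Jensen's inequality gives
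\begin{equation}\label{eq:stationary}
  \frac1n\sum_v\delta_v\le\sqrt{\frac{H_0}{2T}}.
\end{equation}

For any kernel \(S\) we have \(\tv(\nu,\nu SP_v)\le\delta_v+\tv(\nu P_v,\nu SP_v)\le\delta_v+\tv(\nu,\nu S)\).
By induction, \(\tv(\nu,\nu S_u)\le\sum_i\delta_{v_{u,i}}\), and by convexity this includes averages of prefixes.
The score \(f_u\) takes values in \([0,L]\), where \(L=\max\{\beta p,\gamma\Delta\}\).
So \eqref{eq:certificate} and \eqref{eq:score} give
\[
  1-\eta\le\E_\nu f_u+L\sum_i\delta_{v_{u,i}}
  \le\beta\Pr_\nu(u\in I)+\gamma\E_\nu|I\cap N(u)|+\beta\delta_u+L\sum_i\delta_{v_{u,i}}.
\]
Summing over \(u\) yields \((1-\eta)n\le\Gamma\,\E_\nu|I|+C\sum_v\delta_v\), and \eqref{eq:stationary} finishes the proof.
\end{proof}

\section{Two sweeps when small sets are sparse}\label{sec:sweeps}

For a vertex set \(U\), let \(e(U)\) count the edges inside \(U\), and let \(d_U(v)\) count the neighbors of \(v\) in \(U\).

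\begin{lemma}\label{lem:sweeps}
Let \(\lambda>0\), and let \(F\) be a graph with at least \(m\ge1\) vertices in which every nonempty set of at most \(2m\) vertices induces average degree at most \(a\).
Let \(Y\) be the result of two sweeps of \(F\), started from any independent set.
Then
\[
  \E|Y|\ge pm(1-2pa).
\]
\end{lemma}

\begin{proof}
We may assume \(pa\le1\), since otherwise the bound is negative.
Let \(B\) consist of the last \(m\) vertices of the second sweep, and let
\[
  A=\{w\notin B:d_B(w)>a\},\qquad U=A\cup B.
\]
Then \(|A|<m\), for otherwise \(B\) and \(m\) vertices of \(A\) would form a set of \(2m\) vertices with more than \(am\) edges.
Hence \(|U|<2m\), and \(\sum_{v\in B}d_U(v)\le2e(U)\le2am\).

Consider the moment just before the second update of a vertex \(v\in B\).
Every vertex has been updated at least once, so each is occupied with probability at most \(p\).
Every vertex outside \(B\) has had its last update, so it is occupied exactly when it belongs to \(Y\).
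Apply the first fact to the neighbors of \(v\) in \(U\) and the second to its other neighbors.
A union bound gives
\[
  \Pr(v\in Y)\ge p\Bigl(1-p\,d_U(v)-\sum_{w\in N_F(v)\setminus U}\Pr(w\in Y)\Bigr).
\]
Now sum over \(v\in B\).
Each \(w\notin U\) appears at most \(a\) times, so
\[
  \E|Y\cap B|\ge pm-2p^2am-pa\,\E|Y\setminus U|.
\]
Since \(pa\le1\) and \(|Y|\ge|Y\cap B|+|Y\setminus U|\), the lemma follows.
\end{proof}

\section{Local occupancy and hereditary \texorpdfstring{\(K_{t,t}\)}{Ktt} density}\label{sec:main}

The two lemmas combine into one inequality, which contains both parts of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:score}
Let \(D>13\), \(0<\lambda\le1/(sD^{2t-1})\), \(0\le z\le D\) and \(0<c\le1-13/D\), and put
\begin{equation}\label{eq:parameters}
  \beta=\frac{e^z}{p(1+z)},\qquad\gamma=\frac1{c(1+z)}.
\end{equation}
Let \(F\) have hereditary \(K_{t,t}\)-density at most \(b\), and let \(Y\) be the result of two sweeps of \(F\), started from any distribution on its independent sets.
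Then
\[
  \beta p\,\Pr(Y=\emptyset)+\gamma\,\E|Y|\ge1.
\]
\end{proposition}

\begin{proof}
Let \(k=|V(F)|\).
Whatever has happened before, an update leaves its vertex unoccupied with probability at least \(1-p\ge e^{-\lambda}\).
Applying this to the second sweep gives \(\Pr(Y=\emptyset)\ge e^{-\lambda k}\).

Let \(m=\min\{k,\lfloor2D/\lambda\rfloor\}\).
By Lemma~\ref{lem:kst}, sets of at most \(2m\) vertices induce average degree at most
\(a=t-1+(ts)^{1/t}(4D/\lambda)^{1-1/t}\).
As \(\lambda\le\lambda s\le D^{1-2t}\), \(2t-1\le D^{2t-2}\) and \(t^{1/t}\le3/2\), we have
\begin{equation}\label{eq:error}
  \lambda(2a+1)=(2t-1)\lambda+2(t\lambda s)^{1/t}(4D)^{1-1/t}
  \le\frac{1+2t^{1/t}4^{1-1/t}}D\le\frac{13}D.
\end{equation}
Since \(\lambda-\lambda^2\le p\le\lambda\), Lemma~\ref{lem:sweeps} gives
\[
  \E|Y|\ge\lambda m\bigl(1-\lambda(2a+1)\bigr)\ge c\lambda m\ge c\min\{\lambda k,1+z\},
\]
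which is also trivially true when \(k=0\).
Therefore
\[
  \beta p\,\Pr(Y=\emptyset)+\gamma\,\E|Y|\ge\frac{e^{z-\lambda k}+\min\{\lambda k,1+z\}}{1+z}\ge1,
\]
where the last step uses \(e^{z-\lambda k}\ge\max\{1+z-\lambda k,0\}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assumptions give \(D>15\).
Use the parameters \eqref{eq:parameters} with \(z=D-2t\log D\) and \(c=1-13/D\).
Then \(e^z=\lambda\Delta/D\), so
\begin{equation}\label{eq:exact}
  \Gamma=\frac\Delta{1+z}\left(\frac{1+\lambda}D+\frac1c\right).
\end{equation}
The bracket is at least \(1\) and at most \((1+2/D)/c\le(1-15/D)^{-1}\).
As \(1+z\le D\), it follows that \(z-14\le\Delta/\Gamma\le D\), which is \eqref{eq:Gamma}.

For (a), let \(F\) be an induced subgraph of a neighborhood, and start the sweeps in Proposition~\ref{prop:score} from the hard-core measure on \(F\).
Updates preserve this measure, so \(\Pr(Y=\emptyset)=1/Z_F(\lambda)\) and \(\E|Y|=E_F(\lambda)\).
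This gives \eqref{eq:occupancy}.

For (b), condition on the independent set \(I\) just before the last two sweeps of \(N(u)\).
Let \(F\) be induced by the vertices of \(N(u)\) that have no neighbor in \(I\setminus N(u)\).
The sweeps do not change \(I\setminus N(u)\), so the other vertices of \(N(u)\) remain unoccupied throughout.
The two sweeps of \(N(u)\) thus act as two sweeps of \(F\), and by Proposition~\ref{prop:score} the expected final score is at least \(1\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Two sweeps of each neighborhood give \(\kappa\le2\Delta\), so the bound on \(\E|I_J|\) follows from Theorems~\ref{thm:transfer} and~\ref{thm:main}(b).

Take \(\epsilon=1/(2D)\).
Since \(|I_J|\le n\), one run satisfies \(|I_J|\ge(1-1/D)n/\Gamma\) with probability at least \(1/(2D\Gamma)\).
By \eqref{eq:Gamma}, this size is at least \((D-2t\log D-15)n/\Delta\).
Hence \(\lceil2D\Gamma\log(1/\delta)\rceil\) runs suffice.
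Finally, \(D\), \(\Gamma\) and \(1/\lambda\) are all at most \(\Delta\le n\), and \(C\le3\Delta\Gamma\) and \(H_\lambda=n\log(1+1/\lambda)\).
So the number of runs and their length are polynomially bounded, and an update takes \(O(\Delta)\) operations.
\end{proof}

\begin{remark}
To run the chain with fair random bits, replace \(p\) by a power of \(1/2\) in \([p/4,p]\).
Proposition~\ref{prop:score} allows this smaller fugacity with the same \(z\) and \(c\).
The change multiplies \(\beta\) by at most \(4\), and hence \(\Gamma\) by at most \(1+6/D\), by \eqref{eq:exact}.
Each coin of bias \(p\) then uses \(O(\log\Delta)\) bits.
\end{remark}

\begin{remark}
The argument also covers the exact parameters of~\cite[Prop.~6]{DT26}.
These are \eqref{eq:parameters} with \(D\ge8et\), any \(z\in[0,D]\), and \(c=e^{-x/D}\), where \(x=4t(4e)^{1-1/t}\).
We have \(c\le D/(D+x)\le1-\theta/D\) whenever \(1/x+1/D\le1/\theta\).
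For \(t\ge2\), both \(x\) and \(D\) exceed \(26\), so \(\theta=13\) works.
For \(t=1\) we can take \(\theta=3\), which suffices because \eqref{eq:error} then holds with \(3\) in place of \(13\).
With these parameters, too, the expected score is at least \(1\) after two sweeps and after three.
In particular the averaged three-sweep certificate of~\cite[Cor.~4]{DT26} holds.
\end{remark}

\end{document}
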